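\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\nabla}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{A Dirac Operator Proof of Euclidean Rigidity with $C^0$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazurowski and Yao proved that non-negative scalar curvature forces a smooth metric on $\R^3$ to be flat if it is Euclidean up to an error $O(|x|^{-1-\tau})$ with $\tau>0$. We give a short proof using a Dirac operator with a linear potential. The same proof works on $\R^n$ for every $n\ge 3$, with the optimal error $o(|x|^{2-n})$.
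\end{abstract}

\maketitle

\section{Introduction}

The rigidity case of the positive mass theorem \cite{SY,Witten81} singles out Euclidean space as the only asymptotically flat manifold with non-negative scalar curvature and zero mass. Its hypotheses, like the definition of the mass, involve derivatives of the metric near infinity. Lower bounds on scalar curvature, however, survive uniform limits of metrics \cite{Gromov14,Bamler}. Gromov \cite[Section 3.11]{Gromov4} accordingly proposed a rigidity statement in which no derivative is required to decay. We write $\delta$ for the Euclidean metric.

\begin{conj}[Gromov]
\label{conj}
Every smooth metric $g$ on $\R^3$ with non-negative scalar curvature and $|g-\delta|=o(|x|^{-1})$ is flat.
\end{conj}

Mazurowski and Yao \cite{MY1} proved this when the error is $O(|x|^{-1-\tau})$ for some $\tau>0$. The full conjecture \cite{YZ,MY2} and its analog in higher dimensions \cite{CLW} have since been established as well. The purpose of this note is to obtain all of these statements on $\R^n$ from one short argument.

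\begin{theorem}
\label{main}
Let $n\ge 3$, and let $g$ be a smooth metric on $\R^n$ with non-negative scalar curvature. If $|g(x)-\delta|=o(|x|^{2-n})$ as $|x|\to\infty$, then $g$ is flat.
\end{theorem}

\begin{rem}
The case $n=3$ is Conjecture \ref{conj}, so it contains the main theorem of \cite{MY1}. As observed in \cite{MY1,CLW}, one cannot replace $o$ by $O$. For instance, if $u=1+(1+|x|^2)^{(2-n)/2}$, then $u^{4/(n-2)}\delta$ has positive scalar curvature.
\end{rem}

\subsection{Discussion}
\label{discussion}
The earlier proofs follow three routes. The first uses harmonic functions in dimension three. In \cite{MY1}, the Green's function is expanded at infinity with the help of the Meyers and De Giorgi--Nash--Moser estimates, and the expansion is inserted into an averaged form of the monotonicity formula of Agostiniani, Mazzieri, and Oronzio \cite{AMO}. You and Zhang \cite{YZ} refined this to reach $o(|x|^{-1})$. Mazurowski and Yao \cite{MY2} developed it into a positive mass theorem for continuous metrics.

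The second route, also three dimensional, goes through the isoperimetric mass rigidity theorem of Benatti, Fogagnolo, and Mazzieri \cite{BFM}, which rests on weak inverse mean curvature flow; see \cite[Section 1.1]{YZ} for the deduction. The third is Ricci flow. For $n\ge 4$, Chu, Lee, and Wan \cite{CLW} use the flow to create decay of derivatives, and then argue as in the rigidity case of the positive mass theorem. They note that this breaks down for $n=3$. See also the related work of Burkhardt-Guim \cite{BG}.

The proof below uses no Green's function, geometric flow, or notion of mass, and it does not invoke the positive mass theorem. Its inputs are the Lichnerowicz formula, the homotopy invariance of the Fredholm index, Rellich's theorem, and the smoothness of solutions to elliptic equations with smooth coefficients. We treat only smooth metrics on $\R^n$, so we do not recover the results of \cite{MY2} on continuous metrics or those of \cite{CLW} on other manifolds.

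The tools are borrowed. On Euclidean space, our operator is Witten's deformation \cite{Witten82} of the de Rham operator by the function $|x|^2/2$. It is also called the Bott--Dirac operator \cite{HKT}, and its index is classical. Dirac operators with potentials go back to Callias \cite{Callias}. Cecchini and Zeidler applied them to scalar curvature comparison \cite{CZ1} and to the positive mass theorem under the usual asymptotics \cite{CZ2}, and these are the works closest to ours in method. That an index obstruction can depend on the metric only through the size of the differential of a comparison map is familiar from Gromov--Lawson \cite{GL} and Llarull \cite{Llarull}. Wang and Zhu \cite{WZ} also play an index against a sharp bound for the bottom of a spectrum. Finally, rigidity by way of parallel spinors is as in \cite{Witten81}, and we complete a square with a vector field as in the usual proof of Hardy's inequality. What we add is the observation that the Bott--Dirac operator with a weak potential detects exactly the rate $|x|^{2-n}$, and the estimate of Section \ref{section-lower} which exploits this.

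\subsection{Sketch of Proof}
Let $P$ be the Dirac operator of $g$ plus a potential which is linear in $x$ and has size $\lambda|x|$. For $g=\delta$, the operator $P^2$ is a harmonic oscillator whose kernel is spanned by $e^{-\lambda|x|^2/2}$. The first step is to show that this zero mode persists, at least approximately, for every $\lambda>0$ and every metric uniformly equivalent to $\delta$. This holds because the index is one.

The second step is to rule out such modes for small $\lambda$ when $g$ is as in Theorem \ref{main} and $\Ric\not\equiv 0$. Heuristically, replacing $\delta$ by $g$ lowers the energy of the Gaussian by at most a multiple of
\[
\int_{\R^n}(\lambda+\lambda^2|x|^2)\,|g-\delta|\,e^{-\lambda|x|^2}\,dx,
\]
which tends to zero with $\lambda$ when $|g-\delta|=o(|x|^{2-n})$. On the other hand, a ball on which $\Ric\not\equiv0$ carries no parallel spinor, and this raises the energy by an amount independent of $\lambda$. We make this rigorous with a single integration by parts against an explicit vector field. The field is chosen so that no derivative of $g$ appears.

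\subsection{Organization}
Section \ref{section-modes} defines $P$ and produces the approximate zero modes. Section \ref{section-lower} gives the lower bound for $P$ and the proof of Theorem \ref{main}. Appendix \ref{appendix} states the textbook facts about spinors and the index that we use.

\section{Approximate Zero Modes}
\label{section-modes}

We write $r=|x|$, and $B_s$ for the open Euclidean ball of radius $s$ about the origin. Fix a smooth function $\eta\colon\R^n\to[0,1]$ which equals $1$ on $B_1$ and has compact support in $B_2$, and put $\eta_k(x)=\eta(x/k)$. In this section $g$ is a smooth metric on $\R^n$, with no assumption on its curvature.

\subsection{Definitions}
Let $\Lambda=\Lambda^{\mathrm{even}}\oplus\Lambda^{\mathrm{odd}}$ be the exterior algebra of $\R^n$ with its standard inner product. Let $\epsilon_a$ be exterior multiplication by the $a$th basis vector, and set
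\[
c_a=\epsilon_a-\epsilon_a^*,\qquad \hat c_a=\epsilon_a+\epsilon_a^*.
\]
These maps reverse parity, $c_a$ is skew, and $\hat c_a$ is symmetric. From $\epsilon_a\epsilon_b^*+\epsilon_b^*\epsilon_a=\delta_{ab}$ and $\epsilon_a\epsilon_b+\epsilon_b\epsilon_a=0$ we get
\[
c_ac_b+c_bc_a=-2\delta_{ab},\qquad \hat c_a\hat c_b+\hat c_b\hat c_a=2\delta_{ab},\qquad c_a\hat c_b+\hat c_bc_a=0,\qquad \sum_a c_a\hat c_a=2N-n,
\]
where $N=\sum_a\epsilon_a\epsilon_a^*$ multiplies forms of degree $p$ by $p$.

Let $e_1,\dots,e_n$ be the $g$-orthonormal frame obtained from $\partial_1,\dots,\partial_n$ by the Gram--Schmidt process. A \emph{spinor} is a map $\psi\colon\R^n\to\Lambda$. Clifford multiplication by a vector $V$, the spin connection, and the Dirac operator are
\[
c(V)=\sum_a g(V,e_a)c_a,\qquad \grad_V\psi=V\psi+\frac14\sum_{a,b}g(\grad_Ve_a,e_b)\,c_ac_b\psi,\qquad D=\sum_a c_a\grad_{e_a}.
\]
We write $\|\cdot\|$ for the norm of $L^2(dv_g)$.

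\begin{defn}
For $\lambda>0$, define the operator $P=P_{g,\lambda}$ and the function $\sigma=\sigma_g$ by
\[
P=D+\lambda\sum_a x^a\hat c_a,\qquad \sigma=\sum_a|\grad x^a|_g=\sum_a\sqrt{g^{aa}}.
\]
\end{defn}

The operator $P$ is elliptic and formally self-adjoint, and it reverses parity. For a smooth function $f$ it satisfies $P(f\psi)=fP\psi+c(\grad f)\psi$.

\begin{prop}
Every smooth, compactly supported spinor $\psi$ satisfies
\begin{equation}
\label{square}
\|P\psi\|^2\ge\|D\psi\|^2+\int(\lambda^2r^2-\lambda\sigma)|\psi|^2\,dv_g.
\end{equation}
When $g=\delta$, we have the identity
\begin{equation}
\label{flat-square}
\|P\psi\|^2=\int\Big(\sum_a|\partial_a\psi+\lambda x^a\psi|^2+2\lambda\la N\psi,\psi\ra\Big)\,dx.
\end{equation}
\end{prop}

\begin{proof}
Each $\hat c_a$ commutes with $\grad$ and so anticommutes with $D$. Therefore
\[
P^2=D^2+\lambda^2r^2+\lambda\sum_a c(\grad x^a)\hat c_a.
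\]
Since $|c(\grad x^a)\hat c_a\psi|=|\grad x^a|_g|\psi|$, this gives \eqref{square}. For $g=\delta$ the formula reads $P^2=-\sum_a\partial_a^2+\lambda^2r^2-n\lambda+2\lambda N$, and \eqref{flat-square} follows by integrating by parts.
\end{proof}

\subsection{Metrics that are Euclidean near Infinity}
For these metrics there is an exact zero mode. Let $\mathcal H\subset L^2$ be the completion of the smooth, compactly supported spinors in the norm
\[
\|\psi\|_{\mathcal H}^2=\int\big(|\partial\psi|^2+(1+r^2)|\psi|^2\big)\,dx.
\]
The inclusion $\mathcal H\to L^2$ is compact, by Rellich's theorem and the growth of the weight. If $g=\delta$ outside a compact set, then $D$ and $P$ are bounded from $\mathcal H$ to $L^2$, and so \eqref{square} and \eqref{flat-square} extend to $\mathcal H$.

\begin{prop}
\label{exact}
If $g=\delta$ outside a compact set, then there is a smooth, non-zero $\phi\in\mathcal H$ with $P\phi=0$.
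\end{prop}

\begin{proof}
For $t\in[0,1]$, let $g_t=(1-t)\delta+tg$, and regard $P_t=P_{g_t,\lambda}$ as an operator from the even part of $\mathcal H$ to the odd part of $L^2(dx)$. The coefficients of $P_t-P_0$ are supported in a fixed compact set and depend smoothly on $t$, so the family is norm continuous. The scalar curvature, the connection coefficients, and the function $\sigma$ of $g_t$ are all bounded. Hence \eqref{square} and the Lichnerowicz formula \eqref{lich} give
\[
\|\psi\|_{\mathcal H}\le C\big(\|P_t\psi\|_{L^2}+\|\psi\|_{L^2}\big).
\]
By Proposition \ref{index}, the index of $P_t$ does not depend on $t$.

By \eqref{flat-square}, the kernel of $P_0$ is spanned by the $0$-form $e^{-\lambda r^2/2}$. Suppose that an odd spinor $\xi\in L^2$ is orthogonal to the range of $P_0$. Then $P_{\delta,\lambda}\xi=0$ weakly, so $\xi$ is smooth. Since $N\ge1$ on odd forms, \eqref{flat-square} gives
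\[
2\lambda\|\eta_k\xi\|_{L^2}^2\le\|P_{\delta,\lambda}(\eta_k\xi)\|_{L^2}^2=\|c(\grad\eta_k)\xi\|_{L^2}^2\le Ck^{-2}\|\xi\|_{L^2}^2,
\]
and letting $k\to\infty$ shows that $\xi=0$. Thus the index is one, and $P_1$ has a non-zero kernel. Its elements are smooth by ellipticity.
\end{proof}

\subsection{Truncating the Metric}
We pass to general metrics by cutting off. This creates uncontrolled curvature, which does no harm because we apply \eqref{square} without expanding $\|D\psi\|^2$.

\begin{prop}
\label{approx}
Assume that $g$ is uniformly equivalent to $\delta$, and fix $\lambda>0$. Then there are a radius $\rho>0$ and smooth, compactly supported spinors $\psi_k$ such that
\[
\|P\psi_k\|\to0\qquad\text{and}\qquad\int_{B_\rho}|\psi_k|^2\,dv_g\ge\frac12.
\]
\end{prop}

\begin{proof}
Let $g_k=\eta_{2k}g+(1-\eta_{2k})\delta$. These metrics are uniformly equivalent to $\delta$, so $\sigma_{g_k}\le C_0$ with $C_0$ independent of $k$. Proposition \ref{exact} provides smooth $\phi_k\in\mathcal H$ with $P_{g_k,\lambda}\phi_k=0$ and $\int|\phi_k|^2\,dv_{g_k}=1$. By \eqref{square},
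\[
\lambda\int r^2|\phi_k|^2\,dv_{g_k}\le C_0.
\]
Taking $\rho^2=2C_0/\lambda$, we conclude that $\int_{B_\rho}|\phi_k|^2\,dv_{g_k}\ge\frac12$. For $k>\rho$, set $\psi_k=\eta_k\phi_k$. This equals $\phi_k$ on $B_\rho$ and is supported in $B_{2k}$, where $g_k=g$. Hence $P\psi_k=c(\grad\eta_k)\phi_k$, which has norm at most $C/k$.
\end{proof}

\section{Estimating the Operator from Below}
\label{section-lower}

Now let $g$ be as in Theorem \ref{main}. In particular, $g$ is uniformly equivalent to $\delta$. Suppose for contradiction that $\Ric\not\equiv0$. Translations preserve the decay hypothesis, so we may assume that $\Ric\neq0$ at the origin.

\subsection{The Gain from Curvature}
The assumption on $\Ric$ enters only through the following inequality.

\begin{prop}
\label{gap}
There is a $\mu>0$ such that every smooth spinor satisfies
\[
\int_{B_1}|\grad\psi|^2\,dv_g\ge2\mu\int_{B_1}|\psi|^2\,dv_g.
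\]
\end{prop}

\begin{proof}
Otherwise there are spinors $\psi_j$ of unit norm in $L^2(B_1)$ with $\grad\psi_j\to0$ in $L^2(B_1)$. They are bounded in $W^{1,2}(B_1)$, so by Rellich's theorem a subsequence converges in $L^2(B_1)$ to a non-zero $\psi$ with $\grad\psi=0$. This equation expresses $\partial\psi$ as a smooth matrix times $\psi$, so $\psi$ is smooth. By Proposition \ref{parallel}, we get $\Ric=0$ on $B_1$, a contradiction.
\end{proof}

\subsection{Completing the Square}
Given $\lambda$ and a smooth vector field $Z$, define
\[
W=\div_gZ-|Z|_g^2+\lambda^2r^2-\lambda\sigma.
\]

\begin{prop}
\label{lower}
Every smooth, compactly supported spinor $\psi$ satisfies
\[
\|P\psi\|^2\ge\int_{B_1}\big(W+\mu-|Z|_g^2\big)|\psi|^2\,dv_g+\int_{\R^n\setminus B_1}W|\psi|^2\,dv_g.
\]
\end{prop}

\begin{proof}
The scalar curvature is non-negative, so $\|D\psi\|^2\ge\|\grad\psi\|^2$ by \eqref{lich}. Put
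\[
Q=\sum_a|\grad_{e_a}\psi+g(Z,e_a)\psi|^2=|\grad\psi|^2+Z(|\psi|^2)+|Z|_g^2|\psi|^2.
\]
Integrating the middle term by parts and using \eqref{square}, we find
\[
\|P\psi\|^2\ge\int\big(Q+W|\psi|^2\big)\,dv_g.
\]
Outside $B_1$ we use $Q\ge0$. On $B_1$ we use $Q\ge\frac12|\grad\psi|^2-|Z|_g^2|\psi|^2$ and Proposition \ref{gap}.
\end{proof}

\subsection{Choosing the Vector Field}
In Euclidean space, the field $Z=\lambda x$ gives $W=0$. We perturb it so as to make $W$ positive outside $B_1$, at a small cost inside $B_1$ which $\mu$ absorbs.

\begin{prop}
\label{field}
There are a number $\lambda>0$ and a smooth vector field $Z$ such that $W+\mu-|Z|_g^2>0$ on $\{r\le1\}$ and $W>0$ on $\{r\ge1\}$.
\end{prop}

\begin{proof}
Let $J=\sqrt{\det g}$, and write $\div$ for the Euclidean divergence. Then $\div_g(X/J)=(\div X)/J$ for every vector field $X$, and the right side involves no derivative of $g$. Fix a smooth vector field $Y$ on $\R^n$ with
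\[
Y=(r^{-n}+r^{-n-1})\,x\qquad\text{for }r\ge1.
\]
For a constant $m>0$ to be chosen, set
\[
U=x-\frac m2r^2Y,\qquad Z=\frac{\lambda U-mY}{J}.
\]
Then $W=W_0+\lambda W_1+\lambda^2W_2$, where the functions
\[
W_0=-\frac{m\div Y}{J}-\frac{m^2|Y|_g^2}{J^2},\qquad
W_1=\frac{\div U}{J}+\frac{2m\,g(U,Y)}{J^2}-\sigma,\qquad
W_2=r^2-\frac{|U|_g^2}{J^2}
\]
do not depend on $\lambda$. We will use the formula $\div(r^{-p}x)=(n-p)r^{-p}$.

{\bf Step 1.} We choose $m$ so that both inequalities hold at $\lambda=0$. For $r\ge1$ we have $\div Y=-r^{-n-1}$, and $|Y|^2\le4r^{2-2n}\le4r^{-n-1}$ because $n\ge3$. Thus
\[
W_0\ge(C^{-1}m-Cm^2)\,r^{-n-1}\qquad\text{for }r\ge1,
\]
with $C$ independent of $m$. On $\{r\le1\}$, the value of $W+\mu-|Z|_g^2$ at $\lambda=0$ is $\mu+O(m)$ uniformly. Both quantities are positive for a small $m>0$, which we now fix.

{\bf Step 2.} We show that $W_1$ and $W_2$ are positive near infinity. For $r\ge1$ we have $U=\big(1-\frac m2r^{2-n}-\frac m2r^{1-n}\big)x$. So, in the Euclidean metric and as $r\to\infty$,
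\[
\div U=n-mr^{2-n}+o(r^{2-n}),\qquad \la U,Y\ra=r^{2-n}+o(r^{2-n}),\qquad |U|^2=r^2\big(1-mr^{2-n}+o(r^{2-n})\big).
\]
The decay hypothesis gives $g=\delta+o(r^{2-n})$, $J=1+o(r^{2-n})$, and $\sigma=n+o(r^{2-n})$. Substituting, we obtain
\[
W_1=(m+o(1))\,r^{2-n},\qquad W_2=(m+o(1))\,r^{4-n}.
\]
Hence there is an $r_0>1$ such that $W_1,W_2>0$ for $r\ge r_0$.

{\bf Step 3.} On $\{r\ge r_0\}$ we now have $W\ge W_0>0$ for every $\lambda>0$. On the compact sets $\{r\le1\}$ and $\{1\le r\le r_0\}$, the required strict inequalities hold at $\lambda=0$ by Step 1. By continuity they also hold for small $\lambda>0$.
\end{proof}

The theorem follows by comparing this lower bound with the spinors from Section \ref{section-modes}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Ric\not\equiv0$. Take $\lambda$ and $Z$ from Proposition \ref{field}, and then take $\rho$ and $\psi_k$ from Proposition \ref{approx} for this $\lambda$. The two weights in Proposition \ref{lower} are continuous and positive on $\{r\le 1\}$ and $\{r\ge 1\}$, respectively. So there is a $\kappa>0$, independent of $k$, with
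\[
\|P\psi_k\|^2\ge\kappa\int_{B_\rho}|\psi_k|^2\,dv_g\ge\frac\kappa2.
\]
This contradicts $\|P\psi_k\|\to0$. Therefore $\Ric\equiv0$, and for $n=3$ this means that $g$ is flat.

For general $n$, note that $g$ is complete and that $g\to\delta$ at infinity. As $s\to\infty$, the geodesic ball of radius $s$ about the origin therefore contains $B_{(1-o(1))s}$, and its volume is at least $1-o(1)$ times the Euclidean volume of $B_s$. Since $\Ric\equiv0$, the equality case of the Bishop--Gromov theorem shows that $g$ is flat.
\end{proof}

\appendix

\section{Spinors and the Index}
\label{appendix}

We collect here the standard results quoted above. The spinors of Section \ref{section-modes} are the sections of the spinor bundle of $(\R^n,g)$ associated with the Clifford module $(\Lambda,c_1,\dots,c_n)$, written in the frame $(e_a)$. The first statement can be found in \cite[Chapter II, Sections 4, 5, and 8]{LM}.

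\begin{prop}[Lichnerowicz formula]
The connection $\grad$ is metric, the operator $D$ is elliptic and formally self-adjoint, and every smooth, compactly supported spinor satisfies
\begin{equation}
\label{lich}
\|D\psi\|^2=\int\Big(|\grad\psi|^2+\frac{R_g}{4}|\psi|^2\Big)\,dv_g,
\end{equation}
where $R_g$ is the scalar curvature.
\end{prop}

\begin{prop}
\label{parallel}
If a connected open set carries a non-zero spinor $\psi$ with $\grad\psi=0$, then $\Ric=0$ on that set.
\end{prop}

\begin{proof}
The curvature $\mathcal R$ of the spin connection annihilates $\psi$. The Clifford relations and the first Bianchi identity give $\sum_ac_a\mathcal R(e_a,V)=\frac12c(\Ric(V))$; see \cite[Section 3.1]{Friedrich}. Hence $|\Ric(V)|_g|\psi|=0$ for every $V$, while $|\psi|$ is a non-zero constant.
\end{proof}

The last statement is the stability of the index of semi-Fredholm operators \cite[Section 19.1]{Hormander}.

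\begin{prop}
\label{index}
Let $H_1,H_2,H_3$ be Hilbert spaces, and let $K\colon H_1\to H_3$ be compact. Let $T_t\colon H_1\to H_2$, $t\in[0,1]$, be a norm continuous family of bounded operators, each satisfying an estimate $\|u\|\le C_t(\|T_tu\|+\|Ku\|)$. Then each $T_t$ has finite dimensional kernel and closed range, and the index
\[
\dim\ker T_t-\dim\operatorname{coker}T_t\in\mathbb Z\cup\{-\infty\}
\]
is independent of $t$.
\end{prop}

\end{document}
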